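\documentclass{birkjour}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The isoperimetric problem for the entanglement entropy of a Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $S$ and $\Sigma$ be measurable sets in $\R^d$, $d\ge2$, with $|S||\Sigma|=N$, and consider the entanglement entropy of the region $S$ in the free Fermi gas with Fermi sea $\Sigma$. We prove that its infimum over all such pairs is asymptotic to $\frac16p_d^{1/d}N^{1-1/d}\log N$ as $N\to\infty$, where $p_d$ is the least volume of the projection body of a convex body of volume one. Up to affine maps and subsequences, asymptotically optimal pairs converge to a convex body attaining $p_d$ and its projection body. The corresponding results hold for the number variance and for the cumulant generating function. The lower bounds hold for every stationary determinantal process with Hermitian kernel. No regularity of either set is assumed.
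\end{abstract}
\maketitle

\section{Introduction\label{sec1}}

Let $d\ge2$, let $S,\Sigma\subset\R^d$ be measurable sets of finite, positive measure, and put $\widehat u(\xi)=\int e^{-2\pi ix\cdot\xi}u(x)\,dx$. Let $P_\Sigma$ be the Fourier multiplier with symbol $\one_\Sigma$. The concentration operator
\begin{equation*}
T_{S,\Sigma}=\one_SP_\Sigma\one_S
\end{equation*}
acts in $L^2(\R^d)$, satisfies $0\le T_{S,\Sigma}\le1$, and has trace $N=|S||\Sigma|$. For continuous $f:[0,1]\to[0,\infty)$ with $f(0)=f(1)=0$ we put
\begin{equation*}
F_f(S,\Sigma)=\tr f(T_{S,\Sigma}),\qquad I(f)=\int_0^1\frac{f(\lambda)}{\lambda(1-\lambda)}\,d\lambda.
\end{equation*}
In the free Fermi gas with Fermi sea $\Sigma$, the number of particles in $S$ has mean $N$. Its variance $V(S,\Sigma)$ is obtained for $f(\lambda)=\lambda(1-\lambda)$, and then $I(f)=1$. The entanglement entropy of $S$ is obtained for $f(\lambda)=-\lambda\log\lambda-(1-\lambda)\log(1-\lambda)$, and then $I(f)=\pi^2/3$.

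Much is known when two fixed sets are dilated. Let $S,\Sigma$ be bounded domains with $C^\infty$ boundaries. Let $f$ be smooth on $(0,1)$, with
\begin{equation}\label{e1}
f(\lambda)\le C(\lambda(1-\lambda))^\gamma\quad\text{for some }C,\gamma>0.
\end{equation}
Then
\begin{equation}\label{e2}
\lim_{R\to\infty}\frac{F_f(S,R\Sigma)}{R^{d-1}\log R}=\frac{I(f)}{4\pi^2}J(S,\Sigma).
\end{equation}
Here, for sets of finite perimeter with reduced boundaries $\partial^*S,\partial^*\Sigma$ and outer unit normals $\nu_S,\nu_\Sigma$,
\begin{equation*}
J(S,\Sigma)=\int_{\partial^*S}\int_{\partial^*\Sigma}|\nu_S\cdot\nu_\Sigma|\,d\cH^{d-1}\,d\cH^{d-1}.
\end{equation*}
Formula \eqref{e2} was conjectured by Widom \cite{Wi}, and proved for smooth $f$ by Sobolev \cite{So1}. Its relevance to entanglement was pointed out in \cite{GK}, and the extension to \eqref{e1} is in \cite{LSS}, \cite{So2}. The one-dimensional case goes back to \cite{LW}. Lower bounds of order $R^{d-1}\log R$ for the entropy of a large lattice cube, with a fixed Fermi sea, were given in \cite{Wo} and \cite{FZ}. For recent eigenvalue estimates see \cite{MRS} and \cite{Ku}.

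The subject of this paper is the associated isoperimetric problem: how small can $F_f(S,\Sigma)$ be when only $N$ is prescribed, and which sets are optimal? Rearrangement solves related problems for small $N$ on the line \cite{DS}, and for the Gaussian short-time Fourier transform \cite{NR}. It is not available here, because the kernel of $P_\Sigma$ oscillates and is one of the unknowns. Nor can the answer be read off from \eqref{e2}. The competing sets depend on $N$, have no preferred shape or length scale, and may be arbitrarily fragmented. Moreover, $T_{S,\Sigma}$ can be close to a projection while $J(S,\Sigma)$ is arbitrarily large, as we show in Section \ref{sec3}.

The following elementary observations will be used throughout.\\
\noindent\textup{(i)} $F_f(S,\Sigma)$ is unchanged if either set is translated, if the two sets are interchanged, or if $(S,\Sigma)$ is replaced by $(LS,L^{-T}\Sigma)$ with $L\in GL(d,\R)$. In particular, every pair is equivalent to a pair $(S,R\Sigma)$ with $|S|=|\Sigma|=1$ and $R=N^{1/d}$.\\
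\noindent\textup{(ii)} The function $\rho_S(h)=|S\setminus(S+h)|=\frac12\|\one_S-\one_{S+h}\|_1$ is even, continuous and subadditive. It tends to $|S|$ at infinity, and $\int(|S|-\rho_S)=|S|^2$. Consequently
\begin{equation}\label{e3}
|\{\rho_S\le1/2\}|\le2\quad\text{if }|S|=1.
\end{equation}
The set $S$ has finite perimeter if and only if $\rho_S(h)=O(|h|)$. In that case $\rho_S(h)\le\textup{Per}(S)|h|$.\\
\noindent\textup{(iii)} By Plancherel's theorem,
\begin{equation}\label{e4}
V(S,\Sigma)=\|\one_SP_\Sigma\one_{\R^d\setminus S}\|_{HS}^2=\int|\widehat{\one_\Sigma}(h)|^2\rho_S(h)\,dh.
\end{equation}
\noindent\textup{(iv)} The heat loss $\cL_\Sigma(t)=|\Sigma|-\langle e^{t\Delta}\one_\Sigma,\one_\Sigma\rangle$ satisfies
\begin{align}\label{e5}
\cL_\Sigma(t)&=\int|\widehat{\one_\Sigma}(y)|^2\big(1-e^{-4\pi^2t|y|^2}\big)\,dy\nonumber\\
&=(4\pi t)^{-d/2}\int e^{-|\eta|^2/(4t)}\rho_\Sigma(\eta)\,d\eta
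\ge c_d\,t^{-d/2}\int_{B(t^{1/2})}\rho_\Sigma(\eta)\,d\eta,
\end{align}
where $B(r)$ is the closed ball with centre $0$ and radius $r$. The last inequality is the Euclidean case of the lower bound for the heat loss in \cite{vdB}.

\begin{definition}\label{def1}
Put $g_0(\lambda)=\lambda(1-\lambda)$ and
\begin{equation*}
g_a(\lambda)=2a^{-2}\big(\log(1+a\lambda)-\lambda\log(1+a)\big),\quad a>-1,\ a\ne0.
\end{equation*}
We call $f$ \emph{admissible} if it satisfies \eqref{e1} and $f=\int g_a\,\mu(da)$ for a non-zero, positive Borel measure $\mu$ on $(-1,\infty)$.
\end{definition}

Since $-g_a''=2(1+a\lambda)^{-2}$, an admissible $f$ is concave, is analytic on $(0,1)$, and satisfies $f\ge cg_0$ for some $c>0$. The variance corresponds to $\mu=\delta_0$. The entropy corresponds to $\mu(da)=\frac12da$, because $\int_{-1}^\infty(1+a\lambda)^{-2}da=(\lambda(1-\lambda))^{-1}$. The cumulant generating function of the centred particle number at $t\ne0$ corresponds to $f=\frac12a^2g_a$ with $a=e^t-1$.

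The projection body $\Pi K$ of a convex body $K$ has support function
\begin{equation*}
h_{\Pi K}(\theta)=\frac12\int_{\partial^*K}|\theta\cdot\nu_K|\,d\cH^{d-1}.
\end{equation*}
The quotient $|\Pi K|/|K|^{d-1}$ is continuous and affine invariant, and so it attains its minimum $p_d>0$ over all convex bodies. See \cite{Sch}.

The main theorem solves the isoperimetric problem to leading order.

\begin{theorem}\label{the1}
Let $d\ge2$, let $f$ be admissible, and let $m_f(N)$ be the infimum of $F_f(S,\Sigma)$ over all measurable $S,\Sigma\subset\R^d$ with $|S||\Sigma|=N$.
\begin{enumerate}
\item[\textup{(i)}] We have
\begin{equation}\label{e6}
\lim_{N\to\infty}\frac{m_f(N)}{N^{1-1/d}\log N}=\frac{I(f)}{2\pi^2}\,p_d^{1/d}.
\end{equation}
\item[\textup{(ii)}] Suppose that $|S_n|=|\Sigma_n|=1$, that $R_n\to\infty$, and that
\[F_f(S_n,R_n\Sigma_n)/m_f(R_n^d)\to1.\]
Then there are $L_n\in SL(d,\R)$, points $x_n,\xi_n\in\R^d$, and a convex body $K$ with $|K|=1$ and $|\Pi K|=p_d$, such that along a subsequence
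\begin{equation*}
|(L_nS_n-x_n)\,\triangle\,K|+|(L_n^{-T}\Sigma_n-\xi_n)\,\triangle\,p_d^{-1/d}\Pi K|\to0.
\end{equation*}
\end{enumerate}
\end{theorem}

In the plane, $\Pi K$ is $K-K$ rotated through a right angle. Hence $p_2=4$, and the minimisers are exactly the centrally symmetric convex bodies. The least entropy is then $(\frac13+o(1))N^{1/2}\log N$, and the least variance is $(\pi^{-2}+o(1))N^{1/2}\log N$.

For $d\ge3$ the evaluation of $p_d$ is Petty's problem \cite{Pe}, which we neither study nor use. By Theorem \ref{the1} and \eqref{e2}, his assertion that ellipsoids attain $p_d$ is equivalent to the assertion that a pair of balls asymptotically minimises the entropy among all pairs of measurable sets.

Now let $\theta:\R^d\to[0,1]$ be integrable, and define $F_f(S,\theta)$ as before, with the multiplier $\theta$ in place of $\one_\Sigma$. These multipliers are the translation-invariant Hermitian kernels of determinantal point processes on $\R^d$. They include the Fermi gas at positive temperature. The next result shows that none of them does better.

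\begin{theorem}\label{the2}
Let $d\ge2$, and let $f$ be admissible. Then \eqref{e6} remains true if $m_f(N)$ is replaced by the infimum of $F_f(S,\theta)$ over all $S$ and $\theta$ with $|S|\int\theta=N$.
\end{theorem}

Both theorems are proved in Section \ref{sec2}. Section \ref{sec3} treats a family of periodic arrays of small cubes, for which \eqref{e2} gives the wrong order of magnitude.

\section{Proofs\label{sec2}}

The central step is to recover a shape and a length scale from a bound on the variance. Such a bound forces the sublevel sets of $\rho_S$ to give near equality in the Brunn--Minkowski inequality at some level. That sublevel set is then almost convex, and it determines the linear map $L_n$. The heat loss of $\Sigma$ transfers this information from $S$ to $\Sigma$, and we obtain compactness for both sets. To pass to the limit we use that $F_f$ is submodular in each set, so that it can only decrease under mollification.

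Several of the devices are borrowed from other settings. The choice of a good scale by pigeonholing volume growth is in the spirit of \cite{Gr}. The splitting into distant pieces is the concentration-compactness method \cite{Li}. The convex extension of a submodular function is due to Choquet \cite{Cho} and Lov\'asz \cite{Lo}. Mollification is used for lower bounds on non-local energies in \cite{Po}.

Below, $c$ and $C$ denote positive constants which do not depend on $n$, and $\Lambda(R)=R^{d-1}\log R$.

\begin{lemma}\label{lem1}
Suppose that $|S_n|=|\Sigma_n|=1$, that $R_n\to\infty$, and that $V(S_n,R_n\Sigma_n)\le A\Lambda(R_n)$. Then there are $L_n\in SL(d,\R)$ such that, for all large $n$ and all $h\in\R^d$,
\begin{equation*}
\rho_{L_nS_n}(h)+\rho_{L_n^{-T}\Sigma_n}(h)\le C\big(|h|+R_n^{-1/4}\big).
\end{equation*}
\end{lemma}

\begin{proof}
We drop the index $n$, and assume that $R$ is large. By \eqref{e4}, the hypothesis reads
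\begin{equation}\label{e7}
\int|\widehat{\one_\Sigma}(y)|^2\rho_S(y/R)\,dy\le A\,\frac{\log R}{R}.
\end{equation}

\emph{Step 1: a good level.} For $0<r\le\frac12$ let $D(r)=\{\rho_S\le r\}$. These sets are compact and symmetric, and $D(r)+D(r)\subset D(2r)$ for $r\le\frac14$. Put
\begin{equation*}
r_0=2AR^{-1}\log R,\qquad r_j=2^jr_0,\qquad b_j=2^{-jd}|D(r_j)|,
\end{equation*}
and let $k$ be the index with $\frac14<r_k\le\frac12$.

The function $|\widehat{\one_\Sigma}|^2$ is a probability density bounded by $1$. By \eqref{e7} and Markov's inequality it gives mass at least $\frac12$ to $RD(r_0)$. Together with the Brunn--Minkowski inequality and \eqref{e3}, this yields
\begin{equation}\label{e8}
\tfrac12R^{-d}\le b_0\le b_1\le\dots\le b_k\le2(4r_0)^d.
\end{equation}
So $b_k/b_0\le4(8A\log R)^d$. There are at least $c\log R$ indices $j$ with $R^{-1/2}\le r_j\le R^{-1/4}$. For one of them, $r=r_j$ satisfies
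\begin{equation*}
|D(r)+D(r)|\le|D(2r)|\le2^d\exp\Big(C\,\frac{\log\log R}{\log R}\Big)|D(r)|.
\end{equation*}

\emph{Step 2: the set $S$.} We use the stability theorem of Christ \cite{Chr} and Figalli and Jerison \cite{FJ}: for every $\varepsilon>0$ there is $\delta>0$ such that each compact $D\subset\R^d$ with $|D|>0$ and $|D+D|\le(2^d+\delta)|D|$ satisfies $|\textup{conv}(D)\setminus D|\le\varepsilon|D|$. Hence the symmetric convex body $W=\textup{conv}(D(r))$ satisfies
\begin{equation*}
|W\setminus D(r)|<2^{-d-1}|W|.
\end{equation*}
Let $h\in W$. For every $x$ in $\frac12(h+W)$, a set of measure $2^{-d}|W|$, both $x$ and $h-x$ lie in $W$. For some such $x$ both therefore lie in $D(r)$. Thus
\begin{equation*}
D(r)\subset W\subset D(2r).
\end{equation*}

By John's theorem there are $L\in SL(d,\R)$ and $\ell>0$ with $B(\ell)\subset LW\subset B(\sqrt d\,\ell)$. We replace $(S,\Sigma)$ by $(LS,L^{-T}\Sigma)$, which does not affect \eqref{e7}. Now $\rho_S\le2r$ on $B(\ell)$, and $\rho_S>r$ outside $B(\sqrt d\,\ell)$.

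Put $M=r/\ell$. Since $\ell^d$ is comparable to $|D(r)|=(r/r_0)^db_j$, it follows from \eqref{e8} that
\begin{equation}\label{e9}
c\le M\le C\log R.
\end{equation}
Subadditivity gives
\begin{equation}\label{e10}
\frac{M}{2\sqrt d}\min\{|h|,\ell\}\le\rho_S(h)\le2M|h|+2r,\quad h\in\R^d.
\end{equation}
For the upper bound, divide $h$ into $\lfloor|h|/\ell\rfloor+1$ equal steps. The lower bound is clear for $|h|>\sqrt d\,\ell$. For $0<|h|\le\sqrt d\,\ell$, use $q\rho_S(h)\ge\rho_S(qh)>r$ with $q=\lfloor\sqrt d\,\ell/|h|\rfloor+1\le2\sqrt d\,\ell/|h|$.

\emph{Step 3: the set $\Sigma$.} By \eqref{e10},
\begin{equation*}
\int_{1/(R\ell)}^\infty\big(1-e^{-4\pi^2s^2|y|^2}\big)\frac{ds}{s^2}\le C\min\{|y|,R\ell\}\le\frac{CR}{M}\,\rho_S(y/R).
\end{equation*}
We integrate against $|\widehat{\one_\Sigma}(y)|^2dy$, and obtain by \eqref{e5} and \eqref{e7} that
\begin{equation*}
\int_{1/(R\ell)}^\infty\frac{\cL_\Sigma(s^2)}{s}\,\frac{ds}{s}\le\frac{C\log R}{M}.
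\end{equation*}
By \eqref{e9}, $1/(R\ell)=M/(Rr)\le R^{-1/3}$. Hence there is $s\in[R^{-1/3},R^{-1/4}]$ with $\cL_\Sigma(s^2)\le Cs/M$.

For $|\eta|\le s/2$ we average the inequality $\rho_\Sigma(\eta)\le\rho_\Sigma(\zeta)+\rho_\Sigma(\eta-\zeta)$ over $\zeta\in B(s/2)$. By \eqref{e5} this gives $\rho_\Sigma(\eta)\le C\cL_\Sigma(s^2)\le Cs/M$. By subadditivity,
\begin{equation}\label{e11}
\rho_\Sigma(\eta)\le\frac CM(|\eta|+s),\quad\eta\in\R^d.
\end{equation}
By \eqref{e3}, the centred ball of volume $3$ contains a point where $\rho_\Sigma>\frac12$. So \eqref{e11} improves \eqref{e9} to $c\le M\le C$. The lemma now follows from \eqref{e10} and \eqref{e11}.
\end{proof}

\begin{lemma}\label{lem2}
Suppose that $|S_n|=1$, and that $\rho_{S_n}(h)\le C(|h|+\varepsilon_n)$ for all $h$, where $\varepsilon_n\to0$. After passing to a subsequence, there are at most countably many sets $E_i$ of positive measure and finite perimeter, and points $x_n^i$, such that
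\begin{equation}\label{e12}
\begin{gathered}
\one_{S_n-x_n^i}\to\one_{E_i}\ \text{in }L^1_{\textup{loc}}(\R^d),\\
|x_n^i-x_n^{i'}|\to\infty\ \text{for }i\ne i',\qquad\sum_i|E_i|=1.
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For $k\in\N$ tile $\R^d$ by cubes $Q$ of side $1/k$. Call $Q$ heavy if $|S_n\cap Q|\ge\frac12|Q|$. There are at most $2k^d$ heavy cubes. The part of $S_n$ in the other cubes has measure at most
\begin{equation}\label{e13}
2k^d\sum_Q|S_n\cap Q||Q\setminus S_n|\le2k^d\int_{[-1/k,1/k]^d}\rho_{S_n}\le C(k^{-1}+\varepsilon_n).
\end{equation}

By a diagonal argument we may assume that, for each $k$, the number of heavy cubes is eventually constant. Their centres, for all $k$, form countably many sequences, each defined for large $n$. We may also assume that the difference of any two of these sequences either converges or tends to infinity. Convergence of the difference is an equivalence relation, and we choose one sequence $(x_n^i)_n$ from each class.

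Each $\rho_{S_n}$ is continuous at $0$, so the hypothesis implies that $\sup_n\rho_{S_n}(h)\to0$ as $h\to0$. The Kolmogorov--Riesz theorem and another diagonal argument give the limits $\one_{E_i}$. Each $E_i$ has positive measure, because $x_n^i$ is the centre of a heavy cube of fixed size. By Fatou's lemma $\rho_{E_i}(h)\le C|h|$, so $E_i$ has finite perimeter.

Since the points $x_n^i$ move apart, $\sum_i|E_i|\le1$. For fixed $k$, all heavy cubes stay within bounded distance of finitely many of the $x_n^i$. So \eqref{e13} gives $\sum_i|E_i|\ge1-C/k$ for every $k$.
\end{proof}

For the next lemma we fix $a>-1$ and write $F=F_{g_a}$. For non-negative $u,v\in L^1(\R^d)$ and $R>0$ we put
\begin{equation*}
\cF_R(u,v)=\int_0^\infty\int_0^\infty F(\{u>s\},R\{v>t\})\,ds\,dt.
\end{equation*}
Then $\cF_R(\one_S,\one_\Sigma)=F(S,R\Sigma)$. The functional $\cF_R$ is symmetric. In each variable it is positively homogeneous and translation invariant.

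\begin{lemma}\label{lem3}
There is a constant $C_a$, depending only on $a$, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] If $A$ and $A'$ are disjoint sets of finite measure, then
\begin{equation}\label{e14}
|F(A\cup A',\Sigma)-F(A,\Sigma)-F(A',\Sigma)|\le C_a\|\one_AP_\Sigma\one_{A'}\|_{HS}^2.
\end{equation}
\item[\textup{(ii)}] If $u,v,w\in L^1(\R^d)$ are non-negative, then
\begin{align}
\cF_R(u*w,v)&\le\|w\|_1\,\cF_R(u,v),\label{e15}\\
|\cF_R(u+w,v)-\cF_R(u,v)|&\le C_a\,\cF_R(w,v).\label{e16}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi(X)=\tr g_a(X)$ for trace class $X$ with $0\le X\le1$. Differentiating $\log\det(1+aX)$ twice, or $\tr X^2$ if $a=0$, we find that
\begin{equation}\label{e17}
\Phi''(X)[Y,Z]=-2\tr(GYGZ),\qquad G=(1+aX)^{-1}.
\end{equation}
Here $G$ is positive, and $\|G\|\le\max\{1,(1+a)^{-1}\}$.

(i) Put $X_0=T_{A,\Sigma}+T_{A',\Sigma}$ and $Y=\one_AP_\Sigma\one_{A'}+\one_{A'}P_\Sigma\one_A$, so that $X_0+Y=T_{A\cup A',\Sigma}$. Conjugation by the unitary operator $1-2\one_A$ takes $X_0+sY$ to $X_0-sY$. Hence $0\le X_0+sY\le1$ for $|s|\le1$, and $\phi(s)=\Phi(X_0+sY)$ is even. By \eqref{e17}, $|\phi''|\le C_a\|Y\|_{HS}^2$. The left-hand side of \eqref{e14} equals $|\phi(1)-\phi(0)|$, and Taylor's formula proves (i).

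(ii) We suppress the second variable. Since $g_a$ is comparable to $g_0$, it follows from \eqref{e14} and \eqref{e4} that, for disjoint $A$ and $A'$,
\begin{equation}\label{e18}
|F(A\cup A')-F(A')|\le C_aF(A).
\end{equation}
Also $F(A,\Sigma)\le C_a|A||\Sigma|$. Hence $\cF_R$ is continuous in the $L^1$ norm.

Next let $A,A'$ be arbitrary sets of finite measure. We have $F(A)=\Phi(X_A)$, where $X_A=P_\Sigma\one_AP_\Sigma$ is additive in $A$. By \eqref{e17}, the function
\begin{equation*}
(s,t)\mapsto\Phi(X_{A\cap A'}+sX_{A\setminus A'}+tX_{A'\setminus A})
\end{equation*}
has non-positive mixed derivative on $[0,1]^2$. Therefore
\begin{equation*}
F(A\cup A')+F(A\cap A')\le F(A)+F(A').
\end{equation*}
A finite list of sets $A_i$ can be made nested by finitely many replacements of a pair by its union and intersection. This preserves $\sum_i\one_{A_i}$, and so $\cF_R(\sum_i\one_{A_i})\le\sum_i\cF_R(\one_{A_i})$. Applying this to the level sets of two bounded, integer-valued functions gives
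\begin{equation}\label{e19}
\cF_R(u+w)\le\cF_R(u)+\cF_R(w)
\end{equation}
for such functions. By homogeneity and continuity, \eqref{e19} holds for all non-negative $u,w\in L^1(\R^d)$. So $\cF_R$ is convex. If $\|w\|_1=1$, then $u*w$ lies in the closed convex hull of the translates of $u$, and \eqref{e15} follows.

One half of \eqref{e16} is \eqref{e19}. For the other half we may assume, by continuity and homogeneity, that $w\le1$ and that $u,w$ vanish outside a ball $Q$. By \eqref{e18},
\begin{equation*}
\cF_R(\one_Q-w)=\int_0^1\cF_R(\one_{Q\setminus\{w\ge s\}})\,ds\le\cF_R(\one_Q)+C_a\cF_R(w).
\end{equation*}
By the definition of $\cF_R$ and \eqref{e19},
\begin{equation*}
\cF_R(u)+\cF_R(\one_Q)=\cF_R(u+\one_Q)\le\cF_R(u+w)+\cF_R(\one_Q-w).
\end{equation*}
Together these give $\cF_R(u)\le\cF_R(u+w)+C_a\cF_R(w)$.
\end{proof}

\begin{lemma}\label{lem4}
Let $|S_n|=|\Sigma_n|=1$ and $R_n\to\infty$. Suppose that $(S_n)$ satisfies the conclusion of Lemma \ref{lem2} with sets $E_i$ and points $x_n^i$, and that $(\Sigma_n)$ does so with sets $G_j$ and points $\xi_n^j$. If $f$ is admissible, then
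\begin{equation}\label{e20}
\liminf_{n\to\infty}\frac{F_f(S_n,R_n\Sigma_n)}{\Lambda(R_n)}\ge\frac{I(f)}{4\pi^2}\sum_{i,j}J(E_i,G_j).
\end{equation}
\end{lemma}

\begin{proof}
By Tonelli's theorem and Fatou's lemma it suffices to consider $f=g_a$. We write $R=R_n$. Let $\kappa\ge0$ be smooth and radially non-increasing, with integral $1$ and support in $B(\varepsilon)$, where $\varepsilon\le1$.

\emph{Step 1: mollification.} The level sets of $\kappa$ are balls of radius at most $1$. We have $F(B(r),RB(r'))=F(B(1),B(Rrr'))$. So \eqref{e2} and the bound $F(S,\Sigma)\le C_a|S||\Sigma|$ give
\begin{equation*}
\cF_R(\kappa,\kappa)\le C_\kappa\Lambda(R),\quad R\ge2.
\end{equation*}
Let $u,u',v\in L^1(\R^d)$ be non-negative. We compare both $u$ and $u'$ with $\min\{u,u'\}$ by \eqref{e16}, and then apply \eqref{e15} in each variable. This gives
\begin{equation}\label{e21}
|\cF_R(u*\kappa,v*\kappa)-\cF_R(u'*\kappa,v*\kappa)|\le C_\kappa\|u-u'\|_1\|v\|_1\Lambda(R).
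\end{equation}

For $q\in\N$ put $u_i^q=\one_{E_i\cap B(q)}*\kappa$, $v_j^q=\one_{G_j\cap B(q)}*\kappa$, and
\begin{equation*}
U_n=\sum_{i\le q}u_i^q(\cdot-x_n^i),\qquad W_n=\sum_{j\le q}v_j^q(\cdot-\xi_n^j).
\end{equation*}
By \eqref{e12},
\begin{equation*}
\lim_{n\to\infty}\Big\|\one_{S_n}-\sum_{i\le q}\one_{E_i\cap B(q)}(\cdot-x_n^i)\Big\|_1=1-\sum_{i\le q}|E_i\cap B(q)|.
\end{equation*}
The right-hand side tends to $0$ as $q\to\infty$, and the same applies to $\Sigma_n$. By \eqref{e15} and \eqref{e21} there are therefore numbers $\delta_q\to0$ such that, for each $q$ and all large $n$,
\begin{align}\label{e22}
F(S_n,R\Sigma_n)&\ge\cF_R(\one_{S_n}*\kappa,\one_{\Sigma_n}*\kappa)\nonumber\\
&\ge\cF_R(U_n,W_n)-C_\kappa\delta_q\Lambda(R).
\end{align}

\emph{Step 2: the level sets.} By Sard's theorem, almost every $s>0$ is a regular value of all $u_i^q$, and almost every $t>0$ is a regular value of all $v_j^q$. Fix such $s$ and $t$. For large $n$, the set $\{U_n>s\}$ is a union of translates of finitely many fixed, bounded domains with $C^\infty$ boundary. Their mutual distances are at least some $c>0$ independent of $n$. The same is true of $\Omega_n=\{W_n>t\}$.

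The sets $\Omega_n$ have bounded perimeter. So if $A$ and $A'$ are unions of different components of $\{U_n>s\}$, then \eqref{e5} gives
\begin{align*}
\|\one_AP_{R\Omega_n}\one_{A'}\|_{HS}^2&\le|A|R^d\int_{|y|\ge cR}|\widehat{\one_{\Omega_n}}(y)|^2dy\\
&\le CR^d\cL_{\Omega_n}(R^{-2})\le CR^{d-1}.
\end{align*}
By \eqref{e14} we may split $\{U_n>s\}$ into its components with an error $O(R^{d-1})$. By symmetry we may then split $\Omega_n$ in the same way. Translation invariance and \eqref{e2}, applied to each pair of components, show that
\begin{equation*}
\lim_{n\to\infty}\frac{F(\{U_n>s\},R\{W_n>t\})}{\Lambda(R)}=\frac{I(g_a)}{4\pi^2}\sum_{i,j\le q}J(\{u_i^q>s\},\{v_j^q>t\}).
\end{equation*}

\emph{Step 3: the limits.} We integrate in $s$ and $t$. By Fatou's lemma, the coarea formula and \eqref{e22}, the left-hand side of \eqref{e20} is at least
\begin{equation*}
\frac{I(g_a)}{4\pi^2}\sum_{i,j\le q}\iint|\nabla u_i^q(x)\cdot\nabla v_j^q(\xi)|\,dx\,d\xi-C_\kappa\delta_q.
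\end{equation*}
Let $q\to\infty$ with $\kappa$ fixed. The gradients converge in $L^1$, so we obtain the lower bound
\begin{equation*}
\frac{I(g_a)}{4\pi^2}\sum_{i,j}\iint|\nabla(\one_{E_i}*\kappa)(x)\cdot\nabla(\one_{G_j}*\kappa)(\xi)|\,dx\,d\xi.
\end{equation*}
The function inside the absolute value is the convolution of $\kappa\otimes\kappa$ with the signed measure $(\nu_{E_i}\cdot\nu_{G_j})\,\cH^{d-1}\otimes\cH^{d-1}$ on $\partial^*E_i\times\partial^*G_j$. That measure has total variation $J(E_i,G_j)$. We let $\varepsilon\downarrow0$, and the lower semicontinuity of the total variation gives \eqref{e20}.
\end{proof}

The last lemma combines two classical facts. The replacement of $E$ by a convex body with the same surface area measure is the convexification used in \cite{Zh}.

\begin{lemma}\label{lem5}
If $E$ and $G$ have finite perimeter and finite, positive measure, then
\begin{equation}\label{e23}
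J(E,G)\ge2d\,p_d^{1/d}(|E||G|)^{1-1/d}.
\end{equation}
Equality holds if and only if, up to null sets, $E$ is a convex body attaining $p_d$ and $G$ is homothetic to $\Pi E$.
\end{lemma}

\begin{proof}
Wulff's inequality states that, for a convex body $K$,
\begin{equation}\label{e24}
\int_{\partial^*E}h_K(\nu_E)\,d\cH^{d-1}\ge d|K|^{1/d}|E|^{1-1/d},
\end{equation}
with equality if and only if $E$ is homothetic to $K$ up to a null set. See \cite{FM}, \cite{FMP}.

The image under $\nu_E$ of $\cH^{d-1}$ on $\partial^*E$ is a measure on the unit sphere with barycentre $0$. It is not carried by a great subsphere, since $E$ is not invariant under translations along a line. By Minkowski's existence theorem \cite{Sch} it is the surface area measure of a convex body $K$. For this $K$ the left-hand side of \eqref{e24} equals $d|K|$. So $|K|\ge|E|$, with equality only if $E$ is a translate of $K$. By \eqref{e24} for $G$ and $\Pi K$,
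\begin{align*}
J(E,G)=2\int_{\partial^*G}h_{\Pi K}(\nu_G)\,d\cH^{d-1}&\ge2d|\Pi K|^{1/d}|G|^{1-1/d}\\
&\ge2d\,p_d^{1/d}(|K||G|)^{1-1/d}.
\end{align*}
This proves \eqref{e23}, together with its cases of equality.
\end{proof}

\noindent{\it Proof of Theorem \ref{the1}.}
(i) For convex bodies, $J(K,G)$ is a multiple of a mixed volume of $G$ and $\Pi K$. It is therefore continuous in the Hausdorff metric. By Lemma \ref{lem5} there are smooth convex bodies $K,G$ of volume one for which $J(K,G)$ is arbitrarily close to $2dp_d^{1/d}$. Applying \eqref{e2} with $R=N^{1/d}$ gives the upper bound in \eqref{e6}.

For the lower bound, let $|S_n|=|\Sigma_n|=1$ and $R_n\to\infty$. Suppose that $F_f(S_n,R_n\Sigma_n)/\Lambda(R_n)$ converges to a finite limit $\beta$. Since $f\ge cg_0$, Lemma \ref{lem1} applies. We replace $(S_n,\Sigma_n)$ by $(L_nS_n,L_n^{-T}\Sigma_n)$, and apply Lemma \ref{lem2} to both sequences. Lemmas \ref{lem4} and \ref{lem5} give
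\begin{equation}\label{e25}
\beta\ge\frac{d\,I(f)}{2\pi^2}\,p_d^{1/d}\Big(\sum_i|E_i|^{1-1/d}\Big)\Big(\sum_j|G_j|^{1-1/d}\Big)\ge\frac{d\,I(f)}{2\pi^2}\,p_d^{1/d},
\end{equation}
because $\sum_i|E_i|=\sum_j|G_j|=1$. Since $d\Lambda(N^{1/d})=N^{1-1/d}\log N$, this is the lower bound in \eqref{e6}.

(ii) By (i), the hypothesis forces equality throughout \eqref{e25}. So there is only one set $E_i$ and one set $G_j$. Both have measure one, and they give equality in \eqref{e23}. By Lemma \ref{lem5} they are a convex body $K$ attaining $p_d$ and a translate of $p_d^{-1/d}\Pi K$. No measure is lost in the limit, so the local convergence in \eqref{e12} is convergence in $L^1(\R^d)$.\hspace*{\fill}$\square$

\medskip
\noindent{\it Proof of Theorem \ref{the2}.}
Only the lower bound needs a proof. Let $N_n=|S_n|\int\theta_n\to\infty$, and let $T_n$ be the corresponding operators. We may assume that $\tr f(T_n)=o(N_n)$. By Plancherel's theorem $\tr T_n^2\le|S_n|\int\theta_n^2$, and so
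\begin{equation*}
|S_n|\int\theta_n(1-\theta_n)\le\tr g_0(T_n)\le C\tr f(T_n)=o(N_n).
\end{equation*}
For $0<s<1$ we have $s(1-s)|\theta_n-\one_{\{\theta_n>s\}}|\le\theta_n(1-\theta_n)$. Hence, for each such $s$,
\begin{equation}\label{e26}
|S_n||\{\theta_n>s\}|=(1+o(1))N_n.
\end{equation}
Now $T_n=\int_0^1T_{S_n,\{\theta_n>s\}}\,ds$, where the integral converges in trace norm. By \eqref{e17}, $X\mapsto\tr g_a(X)$ is concave. Jensen's inequality, integrated against $\mu(da)$, gives
\begin{equation*}
\tr f(T_n)\ge\int_0^1F_f(S_n,\{\theta_n>s\})\,ds.
\end{equation*}
The result follows from \eqref{e26}, Theorem \ref{the1} (i) and Fatou's lemma.\hspace*{\fill}$\square$

\section{Analysis of an example\label{sec3}}

We now look at sets which consist of many small cubes placed at points of $\Z^d$. For integers $m>L\ge2$ let
\begin{align*}
S_m&=\{k+y/m:\ k\in\{0,\dots,m-1\}^d,\ y\in(0,1)^d\},\\
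\Sigma_m&=\{l+\eta/m:\ l\in\{0,\dots,Lm-1\}^d,\ \eta\in(0,L)^d\}.
\end{align*}
Then $|S_m|=1$ and $N=|S_m||\Sigma_m|=L^{2d}$ for all $m$, whereas
\begin{equation*}
J(S_m,\Sigma_m)=4dm^2L^{2d-1}\to\infty,\quad m\to\infty.
\end{equation*}

Part (i) below shows that the variance is nevertheless much smaller than $N$. So the proof of Theorem \ref{the1} could not have proceeded through a bound on the perimeters. These sets imitate a pair of cubes in $\R^{2d}$, and it is Step 1 in the proof of Lemma \ref{lem1} that rules out such additional dimensions. Part (ii) shows that some restriction on $f$ is needed in Theorem \ref{the1}.

\begin{theorem}\label{the3}
\textup{(i)} As $N=L^{2d}\to\infty$,
\begin{equation*}
\lim_{m\to\infty}V(S_m,\Sigma_m)=(\pi^{-2}+o(1))\,N^{1-1/(2d)}\log N.
\end{equation*}
\textup{(ii)} If $0\le f(\lambda)\le C\lambda^2(1-\lambda)$, then $m_f(N)=0$ for every $N>0$.
\end{theorem}

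\noindent{\it Proof of Theorem \ref{the3}.}
(i) We have
\begin{equation}\label{e27}
\tr T_{S,\Sigma}^2=\int_{S^2\times\Sigma^2}e^{2\pi i(x-x')\cdot(\xi-\xi')}\,dx\,dx'\,d\xi\,d\xi'.
\end{equation}
For $x=k+y/m\in S_m$ and $\xi=l+\eta/m\in\Sigma_m$,
\begin{equation*}
x\cdot\xi=k\cdot l+(k/m,y)\cdot(\eta,l/m)+m^{-2}y\cdot\eta.
\end{equation*}
The first term is an integer, and the last tends to $0$ uniformly as $m\to\infty$. The sums over $k$ and $l$ are Riemann sums. Hence \eqref{e27} converges to the same expression for the cubes $(0,1)^{2d}$ and $(0,L)^{2d}$ in $\R^{2d}$.

That expression factorises, and it equals $(L-v(L))^{2d}$, where by \eqref{e4} in one dimension
\begin{equation*}
v(L)=\int_\R\frac{\sin^2(\pi Lh)}{\pi^2h^2}\min\{|h|,1\}\,dh=\pi^{-2}\log L+O(1).
\end{equation*}
So the limit of the variance is
\begin{equation*}
L^{2d}-(L-v(L))^{2d}=(2d\pi^{-2}+o(1))L^{2d-1}\log L,
\end{equation*}
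as asserted.

(ii) Fix a set $\Sigma$ of measure $N$. If $h\notin\Z^d$, then $S_m\cap(S_m+h)$ is empty for all large $m$. By dominated convergence,
\begin{equation*}
F_f(S_m,\Sigma)\le C\tr T_{S_m,\Sigma}^2=C\int|\widehat{\one_\Sigma}(h)|^2|S_m\cap(S_m+h)|\,dh\to0.
\end{equation*}
\hspace*{\fill}$\square$

\end{document}
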